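\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{On the topology of real complete quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational Betti numbers of the real parts of the varieties of
complete quadrics, complete skew forms and complete collineations, in every
dimension. For quadrics and skew forms the answer is expressed through
alternating permutations. In all three cases we prove that the integral
cohomology has no odd torsion.
\end{abstract}
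\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth complex projective variety defined over $\RR$. Its real
points form a closed manifold $\RR X$, the real part of $X$. When $X$ is paved
by affine spaces defined over $\RR$, the Betti numbers of $\RR X$ modulo $2$
are the even Betti numbers of $X$. No such rule holds for other coefficients.

The cohomology away from $2$ is known for several important families. Etingof,
Henriques, Kamnitzer and Rains found the rational cohomology of the real moduli
space of pointed stable rational curves (\cite{EHKR}). Rains then described,
modulo $2$-torsion, the homology of the real De\,Concini--Procesi models of
subspace arrangements (\cite{R}). From this Henderson obtained the Betti numbers
of the real permutohedral variety, which involve the secant numbers (\cite{H}).
Other real toric manifolds may have arbitrary odd torsion; see \cite{CP}. Real
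flag manifolds of type $A$ are treated in \cite{HMW}.

We consider the same problem for the other compactifications of De\,Concini and
Procesi, the complete symmetric varieties (\cite{DP}). Their three classical
series are the complete quadrics, the complete skew forms and the complete
collineations. By a theorem of Akhiezer and Cupit-Foutou, each of these
varieties has exactly one real structure equivariant for the split form of the
acting group, and its real part is connected (\cite{ACF}). Real orbits in such
compactifications are described in \cite{BJ}. The Betti numbers modulo $2$
follow from \cite{DS}. As far as we know, neither the rational Betti numbers nor
the odd torsion had been determined for any of the three series. Rains' theorem
does not apply, since the subvarieties which are blown up are not linear.

In this paper we solve both problems for all three series. The hardest case is
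that of quadrics, because real quadratic forms have a signature, and it takes up
most of the text.

We first cut $\RR X$ into families of cubes parametrized by orbits of a compact
group $K$ (Lemma~\ref{cubes}). This yields a complex of $H^*(BK)$-modules which
determines the Betti numbers (Proposition~\ref{model}). Its cohomology has a
basis indexed by alternating sequences (Lemma~\ref{bar}). For quadrics the
cohomology modules are in general not free. The main step is to construct
cocycles with small support, which split the complex into cyclic modules
(Proposition~\ref{split}). We deduce the Poincar\'e polynomial and the absence
of odd torsion (Theorem~\ref{quadrics}), and we show that the Betti numbers
stabilize to the coefficients of a $q$-analogue of the secant
(Corollary~\ref{stable}). The last section deals with skew forms and
collineations (Theorems~\ref{skew} and~\ref{coll}).

\section{Complete forms}\label{forms}

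Throughout, $m\ge 2$ and $n=\lfloor m/2\rfloor$. Let $W$ be one of three spaces
of complex $m\times m$ matrices: the symmetric ones, the skew-symmetric ones
(with $m$ even), or all of them. Let $X$ be the closure of
$$
\bigl\{([\wedge^1g],\ldots,[\wedge^m g])\ \vert\ g\in W,\ \det g\ne0\bigr\}
\ \subset\ \prod_{j=1}^m{\mathbb P}({\rm End}\wedge^j{\mathbb C}^m).
$$
According to the case, $X$ is the variety ${\mathcal Q}_m$ of \textsl{complete
quadrics}, the variety ${\mathcal S}_m$ of \textsl{complete skew forms}, or the
variety ${\mathcal C}_m$ of \textsl{complete collineations}. These varieties are
smooth. They are the wonderful completions of $PGL_m/PO_m$, $PGL_m/PSp_m$ and
$PGL_m$; see \cite{DP}, \cite{T}. The real structure is complex conjugation of
matrices. We put $K=SO(m)$ in the first two cases and $K=SO(m)\times SO(m)$ in
the third. Then $K$ acts on $\RR X$.

Let $M_i$ be the set of tuples $I=(I_0,\ldots,I_i)$ of non-zero real matrices in
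$W$ of the form $I_a=g\pi_a$, where $g\in O(m)$ and the $\pi_a$ are the
projections of an orthogonal decomposition $\RR^m=V_0\oplus\cdots\oplus V_i$.
Thus $I_a$ is an orthogonal involution of $V_a$ for quadrics, and an orthogonal
complex structure on $V_a$ for skew forms. In all cases $M_i$ is a finite union
of $K$-orbits.

For $\tau\in[-1,1]^i$ consider the matrix
\begin{equation}\label{sum}
I_0+\tau_1I_1+\tau_1\tau_2I_2+\cdots+\tau_1\cdots\tau_iI_i .
\end{equation}
Each of its exterior powers is a monomial in $\tau$ times a matrix which is
polynomial in $\tau$ and nowhere zero. So we get a smooth $K$-equivariant map
$$\Phi_i:M_i\times[-1,1]^i\to\RR X.$$
It is invariant under the group $\Gamma_i=\{\pm1\}^{i+1}$, which acts freely by
$I_a\mapsto\varepsilon_aI_a$ and
$\tau_a\mapsto\varepsilon_{a-1}\varepsilon_a\tau_a$. For $1\le a\le i$ let
$\partial_a:M_i\to M_{i-1}$ replace the pair $I_{a-1},I_a$ by its sum. On the
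face $\tau_a=1$ we have $\Phi_i=\Phi_{i-1}\circ(\partial_a\times{\rm id})$.

The next lemma is a version of the polar decomposition. Cubes arise in a similar
way as orbit spaces of the complex varieties; see \cite{Cu}.

\begin{lemma}\label{cubes}
There are closed $K$-stable subsets
$$\emptyset=Y_{-1}\subset Y_0\subset\cdots\subset Y_{m-1}=\RR X$$
such that $\Phi_i$ maps $M_i\times\partial[-1,1]^i$ to $Y_{i-1}$ and induces a
homeomorphism of $(M_i\times(-1,1)^i)/\Gamma_i$ onto $Y_i\setminus Y_{i-1}$.
\end{lemma}

\begin{proof}
By the polar decomposition, a real invertible matrix in $W$ is proportional to a
matrix (\ref{sum}). Such matrices are dense in $\RR X$ because $X$ is smooth. By
compactness, the images of the $\Phi_i$ cover $\RR X$. If some $\tau_a=\pm1$
then $i$ can be lowered, so the open cubes suffice.

For $x=(x_1,\ldots,x_m)\in\RR X$ and $j<m$, let $\rho_j(x)$ be the ratio of the
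second singular value of $x_j$ to the first one. This is a continuous function
of $x$. Let $Y_i$ be the set where at most $i$ of the $\rho_j$ are smaller than
$1$. Take $x=\Phi_i(I,\tau)$, and put $U_a=V_0\oplus\cdots\oplus V_{a-1}$ and
$j_a=\dim U_a$. Then $\rho_{j_a}(x)=|\tau_a|$, and all other $\rho_j(x)$ equal
$1$.

It remains to recover $(I,\tau)$ up to $\Gamma_i$ when all $|\tau_a|<1$. The
first singular value of $x_{j_a}$ is then simple, and its singular vectors
determine $U_a$ and $gU_a$. Hence all $V_a$ and $gV_a$ are known. For
$0\le a\le i$, the restriction of $x_{j_a+1}$ to
$(\wedge^{j_a}U_a)\wedge U_a^\perp$ gives $I_a+\tau_{a+1}I_{a+1}+\cdots$ up to a
scalar. This determines each $I_a$ up to sign and, once the signs are chosen, it
determines $\tau$.
\end{proof}

\section{The equivariant complex}

Cohomology is taken with coefficients in a field $F$ of characteristic different
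from $2$, and $R=H^*(BK)$. The standard facts which we use are collected in the
Appendix.

The group $\Gamma_i$ acts on the orientation of the cube by the character
$\chi(\varepsilon)=\varepsilon_0\varepsilon_i$. Let $C^i$ be the
$\chi$-eigenspace in $H_K^*(M_i)$ and let ${\rm pr}$ be the projection onto it.
Put
$$
\delta=\sum_{a=1}^i(-1)^a\,{\rm pr}\circ\partial_a^*:\ C^{i-1}\to C^i .
$$
We obtain a complex $C$ of graded $R$-modules. A class of degree $d$ in $C^i$
has total degree $d+i$.

\begin{proposition}\label{model}
{\rm (i)} There is a spectral sequence of $R$-modules with $E_2^i=H^i(C)$,
converging to $H_K^*(\RR X)$.

{\rm (ii)} If $F=\RR$ then
$$H_K^*(\RR X)\simeq H^*(C)\quad\mbox{and}\quad
H^*(\RR X)\simeq H^*(C\otimes^{\bf L}_RF).$$
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{cubes} and the K\"unneth formula, $H_K^*(Y_i,Y_{i-1})=C^i$.
The faces $\tau_a=1$ and $\tau_a=-1$ are exchanged by an element $\varepsilon$
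with $\chi(\varepsilon)=-1$. Together they contribute
$\pm(1-\varepsilon^*)\partial_a^*$ to the first differential. On $C^{i-1}$ this
equals $\pm2\,{\rm pr}\circ\partial_a^*$, since the subgroup
$\{\varepsilon_{a-1}=\varepsilon_a\}$ already acts on $\partial_a^*C^{i-1}$ by
$\chi$. So the first differential is $\delta$ up to a factor $\pm2$, which is
removed by rescaling the $C^i$.

(ii) We argue as in the simplicial de Rham theorem (\cite{Du}). Send a
differential form $\omega$ on $\RR X$ to the collection of the integrals of
$\Phi_i^*\omega$ along the cubes. By Stokes' formula, this is a morphism from
$\Omega(\RR X)$ to the total complex formed by the $\chi$-eigenspaces
$\Omega(M_i)^\chi$. It is adjoint to the map of singular chains
$c\mapsto\Phi_{i*}(c\times[-1,1]^i)$, where the cubes are triangulated
barycentrically. The latter map is compatible with the filtration by the $Y_i$,
and by Lemma~\ref{cubes} it is a homology isomorphism on the graded pieces.
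Hence integration is a quasi-isomorphism.

Integration commutes with the action of $K$ and with contractions. It therefore
induces an $R$-linear morphism from the Cartan complex $\Omega_K(\RR X)$ to the
total complex of the $\Omega_K(M_i)^\chi$. Filtering by polynomial degree, we see
that this is again a quasi-isomorphism. Finally, $M_i$ is a finite union of
orbits. So there are $R$-linear quasi-isomorphisms
$\Omega_K(M_i)\to H_K^*(M_i)$ commuting with $\Gamma_i$ and with the
$\partial_a^*$. Thus $\Omega_K(\RR X)$ is quasi-isomorphic to $C$ as a
differential $R$-module, and both assertions follow from
Appendix~\ref{equivariant}.
\end{proof}

We write $P(Y,t)$ for the rational Poincar\'e polynomial of $Y$. An element of
$\Tor_j$ of internal degree $d$ is given the degree $d-j$.

\begin{corollary}\label{criterion}
Suppose that $C$ is quasi-isomorphic to $H^*(C)$ as a complex of $R$-modules
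when $F=\RR$. Suppose also that the Hilbert series of $H^*(C)$ and of
$\Tor^R(H^*(C),F)$ do not depend on $F$. Then the second series equals
$P(\RR X,t)$, and $H^*(\RR X,{\mathbb Z})$ has no odd torsion.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{model}\,(ii). Let
$F={\mathbb F}_p$ with $p$ odd. In each degree, the dimension of
$H_K^*(\RR X,F)$ is at least that of $H_K^*(\RR X,\RR)$, which equals that of
$H^*(C)$. So the spectral sequence degenerates, and $H_K^*(\RR X,F)$ has a finite
filtration by submodules with quotients $H^i(C)$. The Eilenberg--Moore spectral
sequence now gives
$$\dim H^*(\RR X,F)\le\dim\Tor^R(H^*(C),F)=\dim H^*(\RR X,{\mathbb Q}).$$
By the universal coefficient theorem there is no $p$-torsion.
\end{proof}

\section{Alternating sequences}

Let $S$ be a polynomial algebra over $F$, whose variables we call
\textsl{letters}. Each letter has a positive weight and a non-negative degree,
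and there are finitely many letters of each degree. Each letter is also declared
\textsl{even} or \textsl{odd}; this does not affect commutativity. We order the
letters totally, so that odd letters are smaller than even ones. Let $S^+$ and
$S^-$ be the spans of the non-constant monomials with an even, respectively odd,
number of odd letters.

Let $B_0$ be the part of weight $m$ in $S^+$. For $i\ge1$ let $B_i$ be the part
of weight $m$ in
$$S^-\otimes(S^+)^{\otimes(i-1)}\otimes S^-.$$
The alternating sum of the multiplications of adjacent factors makes $B$ a chain
complex. We denote its graded dual by $B^*$. By a \textsl{tensor} we mean a
tensor product of monomials.

A sequence $u=(u_1,\ldots,u_{2i})$ is called \textsl{alternating} if
$$u_1>u_2\le u_3>u_4\le\cdots\le u_{2i-1}>u_{2i}.$$
Let $u$ be a sequence of odd letters satisfying just the weak inequalities in
this list. Let $\mu$ be a monomial in even letters, such that $u$ and $\mu$ have
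total weight $m$. Define a linear form $[u,\mu]$ on $B_i$ which equals $1$ on
the tensors
\begin{equation}\label{tensors}
u_1\mu_0\otimes u_2u_3\mu_1\otimes\cdots\otimes u_{2i}\mu_i,
\qquad \mu_0\cdots\mu_i=\mu,
\end{equation}
and $0$ on all other tensors. For $i=0$ it is the coefficient of $\mu$.

The homology of $B$ is essentially that computed in \cite{APPRV}, where the
groups $\Tor$ between Veronese modules are identified with ribbon Schur modules.
We need explicit cocycles, so we give a direct argument.

\begin{lemma}\label{bar}
{\rm (i)} Each $[u,\mu]$ is a cocycle, and those with $u$ alternating form a
basis of $H^i(B^*)$.

{\rm (ii)} Any $[u,\mu]$ is cohomologous to a combination of the $[u',\mu]$,
where $u'$ is an alternating rearrangement of $u$ and $u'\ge u$
lexicographically.

{\rm (iii)} A cocycle on $B_i$ which vanishes on all tensors with exactly $2i$
odd letters is a coboundary.
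\end{lemma}

\begin{proof}
For $i=0$ the form $[u,\mu]$ is a cocycle, because every tensor in $B_1$ contains
odd letters. Let $i\ge1$, and suppose that a face of a tensor in $B_{i+1}$ has
the form (\ref{tensors}). Then the numbers of odd letters in its factors are
obtained from $(1,2,\ldots,2,1)$ by inserting one zero in an inner place. The two
faces adjacent to this factor contribute with opposite signs, and the other faces
contribute nothing. Thus $[u,\mu]$ is a cocycle.

The complex $B$ is a direct sum of finite-dimensional complexes, one for each
multiset of letters. Fix one of them. Attach a word to each tensor by writing its
factors one after another, each in increasing order. A face has the same word or
a lexicographically smaller one, so we get a filtration indexed by words.

Call a gap in a word \textsl{allowed} if an odd number of odd letters precede it.
A tensor with word $w$ is the same thing as a set of allowed gaps containing all
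descents of $w$. In the graded piece attached to $w$, the differential deletes a
gap which is not a descent. This piece is therefore acyclic, unless the descents
are exactly the allowed gaps. In that case it is one-dimensional, and we call $w$
\textsl{critical}. As odd letters are smaller than even ones, the critical words
are the words $u\mu$ with $u$ alternating and $\mu$ written in increasing order.
For a multiset with $2i$ odd letters they all lie in $B_i$.

It follows that the homology of this summand is concentrated in degree $i$, which
proves (iii). It also follows that the homology has a basis of cycles $\zeta_w$,
where $w$ is critical and $\zeta_w$ is the tensor with word $w$ plus tensors with
smaller words. Among the tensors (\ref{tensors}), the one with $\mu_i=\mu$ has
word $u\mu$ and the others have greater words. Hence $[u,\mu]$ vanishes on
$\zeta_w$ for $w<u\mu$, and takes the value $1$ for $w=u\mu$. This triangularity
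gives (i) and (ii).
\end{proof}

We now turn to sequences of non-negative integers. For such a sequence, $|u|$
denotes the sum of its entries and $\ell(u)$ the number of non-zero entries. Put
$$(q)_s=\prod_{j=1}^s(1-q^j),\qquad \qbin{a+b}{a}=\frac{(q)_{a+b}}{(q)_a(q)_b}.$$
For a permutation $w$, let $D(w)$ be the set of all $j$ with
$w^{-1}(j)>w^{-1}(j+1)$. For $0\le s\le 2i$ define
$$A_{i,s}(q)=\sum_w\ \prod_{j\in D(w)}q^j,$$
where $w$ runs over the permutations of $\{1,\ldots,2i\}$ such that
$$w_1>w_2<w_3>\cdots>w_{2i}\quad\mbox{and}\quad D(w)\subset\{1,\ldots,s\}.$$
We write $A_i=A_{i,2i}$. Thus $A_0=1$, and $A_i(1)$ is a secant number.

Fix $i$, and consider the sequences
$v=(\lambda,u)=(\lambda_1,\ldots,\lambda_n,u_1,\ldots,u_{2i})$ with
$\lambda_1\le\cdots\le\lambda_n$ and $u_{2a}\le u_{2a+1}$ for $0<a<i$. Let $f_v$
be the sum of the distinct monomials obtained from $z^\lambda y^u$ by permuting
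$z_1,\ldots,z_n$ and by the exchanges $y_{2a}\leftrightarrow y_{2a+1}$. The $f_v$
form a basis of the corresponding ring of invariants. This ring contains the
elementary symmetric polynomials $\sigma_j$ in all $n+2i$ variables.

\textsl{Rank} the positions of $v$ by decreasing value of the entry, and among
equal entries from right to left. Let $v^{+j}$ be obtained by adding $1$ in the
first $j$ positions of the ranking. This operation does not change the ranking,
so it preserves the property of $u$ being alternating. For $|v'|=|v|$, write
$v'\prec v$ if the decreasing rearrangement of $v'$ is lexicographically smaller
than that of $v$, or if the rearrangements agree and $v'$ is lexicographically
greater than $v$.

We shall need two kinds of sets of sequences $v$ with $u$ alternating, each with
a number $k$ attached to it:
$$
\begin{array}{llll}
N_i: & \ell(\lambda)\le n-2i, & k=n & (2i\le n);\\[2pt]
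N_{i,l,s}: & \ell(\lambda)=l,\ \ \ell(u)\le s, & k=l+s & (l\le n,\ s<2i).
\end{array}
$$
The following lemma adapts the straightening of descent monomials, which goes
back to Garsia and Stanton (\cite{GS}).

\begin{lemma}\label{straight}
{\rm (i)} The difference $\sigma_jf_v-f_{v^{+j}}$ is a combination of the
$f_{v'}$ with $v'\prec v^{+j}$.

{\rm (ii)} Each of the above sets has a finite subset of \textsl{minimal}
elements, which generates it freely under the commuting operations
$v\mapsto v^{+j}$, $1\le j\le k$.

{\rm (iii)} The sum of $q^{|v|}$ over the minimal elements equals
$$\qbin{n}{2i}A_i(q)\ \mbox{ for }N_i,\qquad
q^l\qbin{l+s}{l}A_{i,s}(q)\ \mbox{ for }N_{i,l,s}.$$
\end{lemma}

\begin{proof}
(i) Up to symmetry, an exponent of $\sigma_jf_v$ is obtained by adding $1$ to $j$
entries of $v$. Its decreasing rearrangement is greatest when these are $j$
largest entries. Among such choices, $v^{+j}$ is the lexicographically smallest.
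It occurs only once, because its $j$ largest entries are strictly greater than
the others.

(ii) Let $u$ be alternating. In both cases, $v$ belongs to the set if and only if
its entries of rank greater than $k$ vanish and its ranking satisfies one more
condition. For $N_i$, the positions of $\lambda_1,\ldots,\lambda_{2i}$ must come
last. For $N_{i,l,s}$, exactly $l$ of the first $k$ positions must belong to
$\lambda$, and the next one must belong to $u$. Here we use the fact that an
entry of $\lambda$ ranked before a zero entry of $u$ is positive.

Fix a ranking which occurs, and let $v^{(j)}$ be the entry of rank $j$, with
$v^{(k+1)}=0$. For $j\le k$, the only constraint on $v^{(j)}-v^{(j+1)}$ is a
lower bound. This bound is $1$ if the $j$-th position lies to the left of the
next one, and $0$ otherwise. The operation $v\mapsto v^{+j}$ raises this
difference by $1$ and preserves the others. Our claim follows.

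(iii) Apply the same reasoning to $u$ alone, and let $w_a$ be the rank of its
$a$-th entry from the right. Then $u$ is alternating exactly when
$w_1>w_2<\cdots>w_{2i}$, and the lower bound is $1$ exactly for $j\in D(w)$. So
the sum of $q^{|u|}$ over the alternating $u$ with $\ell(u)\le s$ is
$A_{i,s}(q)/(q)_s$. The sum of $q^{|\lambda|}$ is $1/(q)_{n-2i}$ in the first
case and $q^l/(q)_l$ in the second. By (ii), it remains to multiply by $(q)_k$.
\end{proof}

\section{Complete quadrics}

In this section $X={\mathcal Q}_m$. We have $R=F[r_1,\ldots,r_n]$, where $r_j$ is
the Pontryagin class $p_j$, except that $r_n$ is the Euler class $e$ when $m$ is
even. For $0\le k\le n$ put
$$R_k=R/(r_{k+1},\ldots,r_n),\qquad
E_k(t)=\prod_{j=k+1}^n\bigl(1+t^{\deg r_j-1}\bigr).$$
By the Koszul resolution, $E_k$ is the Hilbert series of $\Tor^R(R_k,F)$.

The group $O(m)/SO(m)$ splits $C$ into an invariant part $C'$ and an
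anti-invariant part $C''$. A component of $M_i$ is a flag manifold, given by the
dimensions of the two eigenspaces of each involution $I_a$. By
Appendix~\ref{classes},
$$S=\bigoplus_{d',d''}H_*\bigl(BO(d')\times BO(d'')\bigr)
=F[a'_j,a''_j\ \vert\ j\ge0],$$
with weight $d'+d''$. The $O(m)$-equivariant homology of $M_i$ is the part of
weight $m$ in the $(i+1)$-st tensor power of the augmentation ideal of $S$. The
map $\partial_a$ multiplies adjacent factors. Changing the sign of $I_a$
exchanges $a'_j$ and $a''_j$ in the $a$-th factor. Take as even and odd letters,
respectively,
$$b_0=a_0'+a_0'',\quad b_j=2(a'_j+a''_j)\ \ (j\ge1)
\qquad\mbox{and}\qquad c_j=a'_j-a''_j\ \ (j\ge0),$$
each family being ordered by the index. Then $C'=B^*$. The letters $b_0,c_0$ have
weight $1$ and all others have weight $2$. The degree of $b_j$ and $c_j$ is $4j$.

Call $v=(\lambda,u)$ \textsl{admissible} if
$$h=m-2i-\ell(u)-2\ell(\lambda)\ge0 .$$
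Define a linear map $\gamma$ from invariant polynomials to cocycles by
$$\gamma(f_v)=\Bigl[(c_{u_1},\ldots,c_{u_{2i}}),\
b_0^h\prod_{\lambda_a>0}b_{\lambda_a}\Bigr]$$
for admissible $v$, and $\gamma(f_v)=0$ otherwise. The admissible $v$ with $u$
alternating form the disjoint union of the sets
\begin{equation}\label{sets}
N_i\ \ (\mbox{if }2i\le n)\qquad\mbox{and}\qquad
N_{i,l,s}\ \ (2i+2l+s=m,\ \ 0\le s<2i).
\end{equation}
By Lemma~\ref{bar}, the corresponding $\gamma(f_v)$ form a basis of $H^i(C')$.
For the sets of the second kind we have $2k=m-2i+s<m$. So $k\le n$, and $k<n$ if
$m$ is even.

\begin{lemma}\label{action}
{\rm (i)} The cocycles $p_j\gamma(f)$ and $\gamma(\sigma_jf)$ are cohomologous.

{\rm (ii)} If $m$ is odd then $C''=0$. If $m$ is even then the classes of
$e\gamma(f_v)$, $v\in N_i$, form a basis of $H^i(C'')$. In particular, this group
vanishes for $2i>n$.

{\rm (iii)} If $v$ belongs to one of the sets $(\ref{sets})$ then
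$r_j\gamma(f_v)=0$ for $j>k$. This equality holds in $C$ itself.
\end{lemma}

\begin{proof}
(i) Let $a'(y)=(a_0')^2+\sum_{j\ge1}a'_jy^j$, define $a''(y)$ likewise, and put
\begin{align*}
b(y)&=2\bigl(a'(y)+a''(y)\bigr)=b_0^2+c_0^2+\sum_{j\ge1}b_jy^j,\\
c(y)&=a'(y)-a''(y)=b_0c_0+\sum_{j\ge1}c_jy^j .
\end{align*}
Let $\Pi$ be a tensor product of weight $m$ with $i+1$ factors. We assume that
each factor is a non-empty product of terms $b_0$, $c_0$, $b(\cdot)$, $c(\cdot)$,
and that all variables are distinct. Formula (\ref{evaluation}) of the Appendix
implies that, for any cochain $\varphi$,
\begin{equation}\label{eigen}
\langle p_j\varphi,\Pi\rangle=
\sigma_j(\mbox{the variables of }\Pi)\,\langle\varphi,\Pi\rangle .
\end{equation}

Suppose that $\Pi$ has exactly $2i$ terms of the form $c_0$ or $c(\cdot)$. When
we expand $\Pi$, the summands $c_0^2$ of the series $b(\cdot)$ produce tensors
with more than $2i$ odd letters, and $\gamma(f)$ vanishes on them. Hence
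$\langle\gamma(f),\Pi\rangle=0$ unless the $2i$ terms are distributed as in
(\ref{tensors}). If they are so distributed, then
\begin{equation}\label{value}
\langle\gamma(f),\Pi\rangle=f(z_1,\ldots,z_n,y_1,\ldots,y_{2i}).
\end{equation}
Here $z$ lists the variables of the terms $b(\cdot)$, completed by zeros, and $y$
lists the variables of the $2i$ terms in order, with $0$ for a term $c_0$. By
(\ref{eigen}) and (\ref{value}), the cocycle $p_j\gamma(f)-\gamma(\sigma_jf)$
vanishes on $\Pi$. Every tensor with $2i$ odd letters is a coefficient of such a
$\Pi$: replace each letter with positive index by the corresponding series. So
Lemma~\ref{bar}\,(iii) applies.

(ii) By Appendix~\ref{classes}, $C''=0$ for $m$ odd. For $m$ even, multiplication
by $e$ identifies $C''$ with the quotient $\bar C$ of $C'$ obtained by
restriction to the components where all eigenspaces have even dimension. These
components correspond to the subalgebra of $S$ freely generated by the
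coefficients of $b(y)$ and $c(y)$. Thus $\bar C$ is again of the form $B^*$, now
with all letters of weight $2$. Define $\bar\gamma$ for $\bar C$ as we defined
$\gamma$, using a power of $b(0)$ to fill up the weight. By Lemma~\ref{bar}, the
$\bar\gamma(f_v)$ with $v\in N_i$ form a basis of $H^i(\bar C)$.

Let $\Pi$ consist of $2i$ series $c(\cdot)$ and $n-2i$ series $b(\cdot)$. Then
$\bar\gamma(f)$ and $\gamma(f)$ take the same value on $\Pi$, namely the one
found in (i). By Lemma~\ref{bar}\,(iii), the restriction of $\gamma(f)$ is
cohomologous to $\bar\gamma(f)$.

(iii) For $N_i$ there is nothing to prove. Let $v\in N_{i,l,s}$, and take a
component of $M_i$ on which $\gamma(f_v)$ is non-zero. The numbers $\dim V_a$ are
then the weights of the factors of one of the tensors (\ref{tensors}). Since $u$
is alternating, $u_1,u_3,\ldots$ are positive. Therefore each factor contains
$c_0$ at most once, and $\lfloor\dim V_a/2\rfloor$ does not exceed the number of
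its other letters. Summing over $a$, we get
$$\sum_a\lfloor\dim V_a/2\rfloor\le\ell(u)+l+h=m-2i-l=k.$$
Over this component the standard bundle is the sum of the bundles $V_a$. By the
Whitney formula, $p_j$ vanishes there for $j>k$. If $m$ is even then $k<n$, so
some $V_a$ has odd rank and $e$ vanishes as well.
\end{proof}

\begin{proposition}\label{split}
The complex $C$ is quasi-isomorphic to a direct sum of modules $R_k$ with zero
differential. There is one summand for each $i$ and each minimal element $v$ of
one of the sets $(\ref{sets})$. Its generator has total degree $i+4|v|$.
\end{proposition}

\begin{proof}
Send the generator attached to $v$ to $\gamma(f_v)$. By
Lemma~\ref{action}\,(iii), this defines a morphism of complexes of $R$-modules
from the direct sum to $C$.

We claim that it is surjective on cohomology. Let $v$ be a non-minimal element of
one of the sets (\ref{sets}), and write $v=\tilde v^{+j}$ with $\tilde v$ in the
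same set. Apply Lemma~\ref{action}\,(i), Lemma~\ref{straight}\,(i) and then
Lemma~\ref{bar}\,(ii). We find that $p_j\gamma(f_{\tilde v})$ is cohomologous to
$\gamma(f_v)$ plus a combination of basis elements $\gamma(f_{v'})$ with
$v'\prec v$. By induction on $|v|$ and on the order $\prec$, the image contains
$H^i(C')$. By Lemma~\ref{action}\,(ii), it contains $H^i(C'')$ too.

It remains to compare dimensions in each degree. The monomials in
$p_1,\ldots,p_k$ form a basis of $R_k$, except that their products with $e$ must
be added when $m$ is even and $k=n$. By Lemma~\ref{straight}\,(ii), the monomials
of the first kind match the basis of $H^i(C')$. Those of the second kind occur
only for $N_i$, and they match the basis of $H^i(C'')$.
\end{proof}

\begin{theorem}\label{quadrics}
The integral cohomology of $\RR{\mathcal Q}_m$ has no odd torsion. With $q=t^4$,
we have
$$
P(\RR{\mathcal Q}_m,t)=\sum_{0\le 2i\le n}t^i\qbin{n}{2i}A_i(q)
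+\sum_{i,l,s}t^iq^l\qbin{l+s}{l}A_{i,s}(q)\,E_{l+s}(t),
$$
where the second sum is over all $i,l,s\ge0$ with $2i+2l+s=m$ and $s<2i$.
\end{theorem}

\begin{proof}
Proposition~\ref{split} holds for every $F$, with the same list of summands. So
Corollary~\ref{criterion} applies. A summand $R_k$ contributes
$t^{i+4|v|}E_k(t)$, and the minimal elements are counted in
Lemma~\ref{straight}\,(iii).
\end{proof}

\begin{corollary}\label{stable}
For $j\le m$, the $j$-th Betti number of $\RR{\mathcal Q}_m$ is the coefficient
of $t^j$ in
$$
\Bigl(\,\sum_{i\ge0}\frac{(-1)^i\,t^{8i^2-3i}}
{(1-t^4)(1-t^8)\cdots(1-t^{8i})}\Bigr)^{-1}.
$$
\end{corollary}

\begin{proof}
An alternating sequence of length $2i$ has at least $i$ non-zero entries, so
$q^i$ divides $A_{i,s}$. The terms of the second sum in Theorem~\ref{quadrics}
thus have order at least $5i+4l>m$. The $i$-th term of the first sum differs from
$t^iA_i/(q)_{2i}$ by a series of order at least $5i+4(n-2i+1)>m$. For $2i>n$, the
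series $t^iA_i/(q)_{2i}$ has order at least $5i>m$. So, up to degree $m$, the
Poincar\'e polynomial agrees with $\sum_it^iA_i/(q)_{2i}$. This is the sum of
$t^iq^{|u|}$ over all alternating sequences.

Strictly decreasing sequences of length $2i$ are counted by
$q^{i(2i-1)}/(q)_{2i}$. By inclusion and exclusion on the weak inequalities, our
sum is the inverse of $\sum_i(-t)^iq^{i(2i-1)}/(q)_{2i}$.
\end{proof}

\begin{example}
We have $A_{i,s}=0$ for $s<i$, and
$$A_{1,1}=A_1=q,\qquad A_{2,2}=q^2+q^3,\qquad A_{2,3}=A_2=q^2+q^3+2q^4+q^5.$$
For complete conics and for complete quadric surfaces, the Poincar\'e polynomial
is $1+t^5$. The next cases are
\begin{align*}
P(\RR{\mathcal Q}_5,t)&=1+t^5+t^9+t^{13},\\
P(\RR{\mathcal Q}_6,t)&=1+t^5+t^9+t^{13}+t^{10}(1+t^4)(1+t^5),\\
P(\RR{\mathcal Q}_7,t)&=1+(t^5+t^{13})(1+t^4+t^8)+t^{10}(1+t^4+2t^8+t^{12}).
\end{align*}
A summand $R_k$ with $k<n$ first appears for $m=6$.
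\end{example}

\section{Complete skew forms and complete collineations}

\begin{theorem}\label{skew}
The integral cohomology of $\RR{\mathcal S}_{2n}$ has no odd torsion. With
$q=t^4$, we have
$$
P(\RR{\mathcal S}_{2n},t)=\sum_{0\le2i\le n}t^i\,
\frac{t^{4i}+t^{2n-4i}}{1+t^{2n}}\,\qbin{n}{2i}A_i(q).
$$
\end{theorem}

\begin{proof}
The tuples with $\dim V_a=2n_a$ form one $O(m)$-orbit, with stabilizer
$\prod U(n_a)$. This orbit consists of two $K$-orbits, distinguished by the
Pfaffian $\varpi=\pm1$ of $\sum I_a$. Therefore
$$H_K^*(M_i)=H^*_{O(m)}(M_i)\oplus\varpi H^*_{O(m)}(M_i),$$
and $C$ splits accordingly. The algebra $\bigoplus_dH_*(BU(d))$ is freely
generated by letters $g_j$, $j\ge0$, of weight $2$ and degree $2j$. Changing the
sign of $I_a$ multiplies $g_j$ by $(-1)^j$ in the $a$-th factor, and it
multiplies $\varpi$ by $(-1)^{n_a}$. So both summands of $C$ have the form $B^*$.
The odd letters are the $g_{2j+1}$ for the first summand and the $g_{2j}$ for the
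second.

In either case, denote the even and the odd letters by $b_j$ and $c_j$, in
increasing order. Put $b(y)=\sum b_jy^j$ and $c(y)=\sum c_jy^j$. The Pontryagin
classes are the elementary symmetric functions of the squares of the Chern roots,
so (\ref{eigen}) holds for products of these series. Define $\gamma$ as before,
filling up the weight with a power of $b_0$. Then (\ref{value}) holds as well,
and hence so does Lemma~\ref{action}\,(i). By Lemma~\ref{bar}, the $\gamma(f_v)$
with $v\in N_i$ form a basis of the $i$-th cohomology of the summand. The
induction and the dimension count in the proof of Proposition~\ref{split} show
that this module is free over $F[p_1,\ldots,p_n]$, with a basis given by the
minimal elements of $N_i$.

The polynomial ring $R$ is finite over $F[p_1,\ldots,p_n]$. Thus $H^i(C)$ is zero
or a maximal Cohen--Macaulay graded $R$-module, and so it is free. In particular,
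$C$ is quasi-isomorphic to its cohomology. The degree of $\gamma(f_v)$ is
$4|v|+4i$ in the first summand and $4|v|+2(n-2i)$ in the second. Hence the
Hilbert series of $H^i(C)$ is
$$(t^{4i}+t^{2n-4i})\,\qbin{n}{2i}\frac{A_i(q)}{(q)_n}.$$
We divide it by the Hilbert series $(1+t^{2n})/(q)_n$ of $R$ and apply
Corollary~\ref{criterion}.
\end{proof}

\begin{theorem}\label{coll}
The integral cohomology of $\RR{\mathcal C}_m$ has no odd torsion, and
$$P(\RR{\mathcal C}_m,t)=(1+t^3)(1+t^7)\cdots(1+t^{4n-1}).$$
\end{theorem}

\begin{proof}
Here $R=H^*(BSO(m))^{\otimes2}$. Let $J$ be the ideal generated by the elements
$p_j\otimes1-1\otimes p_j$, $1\le j\le n$, which form a regular sequence. By
Corollary~\ref{criterion}, it suffices to show that $H^0(C)=R/J$ and that
$H^i(C)=0$ for $i>0$.

The tuples with $\dim V_a=m_a$ form two $K$-orbits, distinguished by $\det g$.
The equivariant cohomology of each orbit is pulled back isomorphically from the
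$SO(m)$-equivariant cohomology of the manifold of decompositions $\bigoplus V_a$.
The group $\Gamma_i$ does not change the decomposition. So an element
$\varepsilon$ acts on cohomology only by exchanging the two orbits, and it does
so when $\prod\varepsilon_a^{m_a}=-1$. Consequently, for $i>0$ the character
$\chi$ occurs only if $m_0$ and $m_i$ are odd and the other $m_a$ are even. Its
eigenspace is then $\bigotimes H^*(BO(m_a))$. For $m$ odd this cannot happen, and
$C=C^0=H^*(BSO(m))=R/J$.

Let $m$ be even and put $T=\bigoplus_dH_*(BO(2d))$. Then
$\bigoplus_dH_*(BO(2d+1))=a_0T$. The complex $C^1\to C^2\to\cdots$ is therefore
dual to the part of weight $m-2$ in the normalized two-sided bar resolution of
the algebra $T$. So it is exact at $C^i$ for $i\ge2$, and its cocycles in $C^1$
form the ring $H^*(BO(m-2))=F[p_1,\ldots,p_{n-1}]$.

An element of $C^0$ is a pair $(\varphi_+,\varphi_-)$ of classes in
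$H^*(BSO(m))$. Up to a unit, $\delta$ sends it to $\varphi_+-\varphi_-$ modulo
$e$. Hence $H^1(C)=0$, and $H^0(C)$ is the free $H^*(BSO(m))$-module with basis
$(1,1)$ and $(e,-e)$. The Pontryagin classes of the two factors of $K$ act in the
same way, and the two Euler classes act as $(e,e)$ and $(e,-e)$. Thus
$H^0(C)=R/J$.
\end{proof}

\begin{example}
The manifold $\RR{\mathcal S}_6$ is the blow-up of $\RR{\mathbb P}^{14}$ along
the Grassmannian of planes in $\RR^6$. Its Poincar\'e polynomial is
$1+t^7+t^9+t^{11}$.
\end{example}

\begin{remark}
Since the Betti numbers modulo $2$ are known, our theorems also give the number
of finite cyclic summands in each group $H^j(\RR X,{\mathbb Z})$. Their orders
are powers of $2$. We do not know whether they all equal $2$.
\end{remark}

\appendix

\section{Equivariant cohomology and characteristic classes}

\subsection{Equivariant cohomology}\label{equivariant}

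Let a compact connected Lie group $K$ act smoothly on a closed manifold $Y$, and
put $R=H^*(BK,F)$. For any field $F$, the Eilenberg--Moore spectral sequence
starts with $\Tor^R(H_K^*(Y),F)$ and converges to $H^*(Y)$; see \cite{M}, Ch.~7.

Let $F=\RR$. The Cartan complex $\Omega_K(Y)=(S\mathfrak k^*\otimes\Omega(Y))^K$
is a differential module over $R=(S\mathfrak k^*)^K$, with cohomology $H_K^*(Y)$.
By the theorem of Chevalley and Koszul,
$$H^*(Y)\simeq H^*\bigl(\Omega_K(Y)\otimes^{\bf L}_R\RR\bigr);$$
see \cite{GHV}, Ch.~IX, and \cite{GKM}. For an orbit $Y=K/L$, restrict a form to
the base point and its polynomial argument to $\mathfrak l$. This is an
$R$-linear quasi-isomorphism from $\Omega_K(Y)$ to
$(S\mathfrak l^*)^L=H_K^*(Y)$, taken with zero differential. It does not depend
on the base point, and it commutes with equivariant maps between orbits.

\subsection{Characteristic classes}\label{classes}

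Assume that $2$ is invertible in $F$. For the following facts see \cite{MS},
\S\S\,14--15. The ring $H^*(BO(d))$ is the ring of symmetric polynomials in
$\lfloor d/2\rfloor$ variables of degree $4$. The $p_j$ are the elementary ones,
and a Whitney sum corresponds to a splitting of the set of variables. For $d$
odd, $H^*(BSO(d))=H^*(BO(d))$. For $d>0$ even, $H^*(BSO(d))$ is free over
$H^*(BO(d))$ with basis $1,e$, and $e^2=p_{d/2}$. By the K\"unneth formula, the
cohomology of $B\prod O(d_a)$ twisted by the determinant vanishes if some $d_a$
is odd. Otherwise it is freely generated by the Euler class over the untwisted
cohomology.

Whitney sum makes $\bigoplus_dH_*(BO(d))$ an algebra, with weight $d$. Let $a_0$
be the class of a point in $BO(1)$, and for $j\ge1$ let $a_j\in H_{4j}(BO(2))$ be
dual to $p_1^j$. Put $a(y)=a_0^2+\sum_{j\ge1}a_jy^j$. For
$\varphi\in H^*(BO(d))$ we have
\begin{equation}\label{evaluation}
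\langle\varphi,\ a_0^{d-2r}a(y_1)\cdots a(y_r)\rangle
=\varphi(y_1,\ldots,y_r,0,\ldots,0).
\end{equation}
Thus the monomials in the $a_j$ are dual to the monomial symmetric polynomials,
and the algebra is $F[a_0,a_1,\ldots]$. In the same way
$\bigoplus_dH_*(BU(d))=F[g_0,g_1,\ldots]$, where $g_j$ is dual to the $j$-th
power of the first Chern class of $BU(1)$.

\begin{thebibliography}{APPRV}

\bibitem[ACF]{ACF} D. Akhiezer, S. Cupit-Foutou, \emph{On the canonical real
structure on wonderful varieties}, J. Reine Angew. Math. \textbf{693} (2014),
231--244.

\bibitem[APPRV]{APPRV} A. Almousa, M. Perlman, A. Pevzner, V. Reiner,
K. VandeBogert, \emph{Equivariant resolutions over Veronese rings},
arXiv:2210.16342.

\bibitem[BJ]{BJ} A. Borel, L. Ji, \emph{Compactifications of symmetric and
locally symmetric spaces}, Birkh\"auser, 2006.

\bibitem[CP]{CP} S. Choi, H. Park, \emph{On the cohomology and their torsion of
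real toric objects}, Forum Math. \textbf{29} (2017), 543--553.

\bibitem[Cu]{Cu} \emph{From quadrics to determinants: Milnor fibres, symmetric
spaces and orbit geometry}, preprint, arXiv:2612.09194.

\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{Complete symmetric varieties},
in: Invariant theory, Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem[DS]{DS} C. De Concini, T. A. Springer, \emph{Betti numbers of complete
symmetric varieties}, in: Geometry today, Progr. Math. 60, Birkh\"auser, 1985,
87--107.

\bibitem[Du]{Du} J. L. Dupont, \emph{Curvature and characteristic classes},
Lecture Notes in Math. 640, Springer, 1978.

\bibitem[EHKR]{EHKR} P. Etingof, A. Henriques, J. Kamnitzer, E. M. Rains,
\emph{The cohomology ring of the real locus of the moduli space of stable curves
of genus $0$ with marked points}, Ann. of Math. \textbf{171} (2010), 731--777.

\bibitem[GS]{GS} A. M. Garsia, D. Stanton, \emph{Group actions on
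Stanley--Reisner rings and invariants of permutation groups}, Adv. Math.
\textbf{51} (1984), 107--201.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Equivariant
cohomology, Koszul duality, and the localization theorem}, Invent. Math.
\textbf{131} (1998), 25--83.

\bibitem[GHV]{GHV} W. Greub, S. Halperin, R. Vanstone, \emph{Connections,
curvature, and cohomology}, vol.~III, Academic Press, 1976.

\bibitem[H]{H} A. Henderson, \emph{Rational cohomology of the real Coxeter toric
variety of type A}, arXiv:1011.3860.

\bibitem[HMW]{HMW} T. Hudson, \'A. K. Matszangosz, M. Wendt, \emph{Chow--Witt
rings and topology of flag varieties}, arXiv:2302.11003.

\bibitem[M]{M} J. McCleary, \emph{A user's guide to spectral sequences}, 2nd ed.,
Cambridge University Press, 2001.

\bibitem[MS]{MS} J. Milnor, J. Stasheff, \emph{Characteristic classes}, Princeton
University Press, 1974.

\bibitem[R]{R} E. M. Rains, \emph{The homology of real subspace arrangements},
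J. Topol. \textbf{3} (2010), 786--818.

\bibitem[T]{T} M. Thaddeus, \emph{Complete collineations revisited}, Math. Ann.
\textbf{315} (1999), 469--495.

\end{thebibliography}

\end{document}
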